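\documentclass[onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\ident}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal tomography of mixed states of undetected photons from visibilities alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Visibility Stokes parameters locate the polarization state of an undetected photon only within a ball, unless its coupling to the other degrees of freedom of the photon is known. We show that a reference source with an adjustable mode removes this ambiguity for every coupling and in every dimension, and we determine how many photon pairs the reconstruction takes. For a $d$-level state with an environment of $K\ge d$ addressable modes, amplitude transmission $T$ and small trace-norm error $\eps$, the optimal number is $T^{-2}\min\{d^3K/\eps^2,\ d^{5/2}K^{3/2}/\eps+d^4/\eps^2\}$, up to universal constant factors. For $K\le d$ it is $d^2K^2/(T\eps)^2$. A protocol that records only visibilities and adapts its settings once attains the optimum. The matching lower bound allows any reference state, any measurement on each signal photon and unlimited adaptivity. At high precision the cost does not depend on the size of the environment, and we prove that this is impossible without adaptivity.
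\end{abstract}

\maketitle

\section{Introduction}

Induced coherence without induced emission~\cite{zou,review} transfers information from an idler photon, which is discarded, to the interference pattern of its partner, the signal photon. The effect is used for imaging~\cite{lemos} and spectroscopy~\cite{kalashnikov}, and Fuenzalida \emph{et al.} applied it to the tomography of polarization states~\cite{fuenzalida}. Kysela, Gr\"afe and Fuenzalida recast this technique in terms of visibility Stokes parameters~\cite{kysela}. They found that a mixed state is fixed by these parameters only under assumptions on how the polarization couples to the remaining degrees of freedom of the photon, called its environment. They left higher dimensions open.

Later work treats coherent amplitudes in increasing generality, including vector beams~\cite{vasikonis}, linear transformations of qudits~\cite{rajeev} and spectrally resolved Jones matrices~\cite{zeja}. Precision bounds are known for transmission and phase~\cite{panda} and for the Jones matrix, which is the coherent part of a polarization channel~\cite{zeja}. To our knowledge, the number of photons needed to reconstruct a general mixed state of an undetected photon has not been determined, even for a qubit.

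Here we determine this number up to constant factors, simultaneously in the dimension, the size of the environment, the loss and the accuracy. We keep the model of Ref.~\cite{kysela} and add one experimental ability: the idler mode of the reference source can be chosen. A simple sum rule then turns visibility Stokes parameters into the standard ones. Our main result, Eqs.~\eqref{eq:main} and \eqref{eq:mainna}, gives the optimal cost with and without adaptivity.

Several tools come from other fields. Our protocol combines random probing~\cite{hutchinson} with the removal of a dominant subspace, as the trace estimator Hutch++ does~\cite{hutchpp}. Repeated noisy measurements along random directions were used by Maiti, Xu and Jamieson to estimate the norm of a vector~\cite{maiti}, and their rate, the dimension divided by $\eps^2$, is optimal for that problem~\cite{value}. That lower bound already holds for vectors of length $O(\eps)$ and does not carry over to our problem, where the length is known and the target is a matrix. Indeed, we find three regimes instead of one.

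Section~\ref{sec:prelim} describes the setup, and Sec.~\ref{sec:mixed} derives the sum rule. The main result is stated in Sec.~\ref{sec:result}. The protocols that attain it are given in Sec.~\ref{sec:upper} and the lower bounds in Sec.~\ref{sec:lower}. Section~\ref{sec:conclusion} discusses limitations. Two statistical estimates are proved in the appendices.

\section{Preliminaries}
\label{sec:prelim}

The idler photon has $d\ge2$ levels of interest and $K\ge1$ environmental modes, such as time bins or spatial modes. As in Ref.~\cite{kysela}, it is prepared in every run in the same unknown pure state $\ket\psi\in\mathcal H=\mathbb C^d\otimes\mathbb C^K$. We want to reconstruct $\rho=\Tr_e\ket\psi\bra\psi$. For $K\ge d$, every density matrix can occur.

We write $D=dK$ and identify vectors in $\mathcal H$ with $d\times K$ matrices, so that $\rho=\psi\psi^\dagger$. The symbols $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ denote the Euclidean (Frobenius), trace and operator norms. The real scalar product is $c\cdot x=\mathrm{Re}\braket cx$. Estimates carry a tilde. The letter $C$ stands for a universal constant that may change between occurrences, and $\gtrsim$ and $\asymp$ hide only universal constants.

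\subsection{Measurement setup}

Two sources Q1 and Q2 of a Zou-Wang-Mandel interferometer emit one photon pair in the state
\begin{equation}
\sqrt p\,\ket s\otimes(\ket u+\ket w)+\sqrt{1-p}\,\ket\Psi,\qquad \ket u=T\ket\psi .
\end{equation}
Here $\ket s$ is the signal mode of Q1 and $0<T\le1$ is the amplitude transmission of the idler path. The lost component $\ket w$ is orthogonal to $\mathcal H$ and has squared norm $1-T^2$. The known reference state $\ket\Psi$ of Q2 has its idler in $\mathcal H$ and its signal in modes orthogonal to $\ket s$. Discarding the idler leaves the signal state
\begin{equation}
p\ket s\bra s+(1-p)\Tr_I\ket\Psi\bra\Psi+\sqrt{p(1-p)}\,\big(\braket u\Psi\bra s+\mathrm{h.c.}\big).
\label{eq:signal}
\end{equation}
This expression is real-affine in $u$, and it is a density matrix for all $\|u\|\le1$. The outcomes $j$ of any measurement on the signal therefore have probabilities
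\begin{equation}
\Pr(j)=q_j\,(1+c_j\cdot u),\qquad \sum_jq_j=1,\quad \sum_jq_jc_j=0,\quad \|c_j\|\le1,
\label{eq:affine}
\end{equation}
with known $q_j>0$ and $c_j\in\mathcal H$. For continuous outcomes the sums become integrals. Equation~\eqref{eq:affine} also holds for a mixed reference state and with known passive optics behind the state preparation. It is the only property of the setup that our lower bounds use.

Our protocols need only $p=1/2$ and a product state $\ket\Psi=\ket{s'}\otimes\ket a$. A single crystal suffices for Q2, and the mode $a$ can be selected by a mode converter between the sources. When $s$ and $s'$ meet on a balanced beam splitter with relative phase $\phi$, the two outputs have probabilities
\begin{equation}
\Pr(\pm)=\tfrac12\big[1\pm\mathrm{Re}(e^{i\phi}\braket au)\big],\qquad\text{with visibility}\quad \V(a)=|\braket au| .
\label{eq:fringe}
\end{equation}

\subsection{Visibility Stokes parameters}

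In Ref.~\cite{kysela}, $d=2$ and the environment of Q2 is in one fixed state $\ket e$. The measured visibilities are $\V(k\otimes e)$, where $k$ runs through the three Pauli bases. Sums and differences of their squares give the parameters $\St_0$ and $\vec\St$. For $T=1$, these constrain the Bloch vector $\vec r_I$ of $\rho$ only to the ball
\begin{equation}
\|\vec r_I-\vec\St\|\le1-\St_0 .
\label{eq:ball}
\end{equation}

\section{Mixed states}
\label{sec:mixed}

\subsection{Sum rule}

For a qudit observable $\Lambda=\sum_k\Lambda_k\ket k\bra k$, define the visibility Stokes parameter
\begin{equation}
\St_\Lambda(e)=\sum_k\Lambda_k\V^2(k\otimes e)=\bra u\big(\Lambda\otimes\ket e\bra e\big)\ket u ,
\end{equation}
and let $\St_0$ correspond to $\Lambda=\ident$. Take reference states $e_\mu$ such that $\sum_\mu\ket{e_\mu}\bra{e_\mu}$ is proportional to the identity. Summing over $\mu$ gives
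\begin{equation}
\Tr(\Lambda\rho)=\frac{\sum_\mu\St_\Lambda(e_\mu)}{\sum_\mu\St_0(e_\mu)} .
\label{eq:sum}
\end{equation}
Visibilities thus determine $\rho$ for every coupling to the environment, without knowledge of $T$. Any orthonormal basis can serve as the set of $e_\mu$. So can the $K^2$ images of one state under the generalized Pauli operators, in which case that state need not be known.

Equation~\eqref{eq:sum} is just a completeness relation, but it shows how to avoid the obstruction found in Ref.~\cite{kysela}. No single fringe contains the overlap $\braket{e_H}{e_V}$ between the environments of the two polarizations. Several fringes together contain it in the form $\sum_\mu\braket{e_H}{e_\mu}\braket{e_\mu}{e_V}$.

\subsection{Role of inaccessible modes}
\label{sec:inaccessible}

For a projector $P$ on the environment, let
\begin{equation}
X_P=\Tr_e\big[(\ident\otimes P)\ket u\bra u\big],\qquad\text{so that}\quad T^2\rho=X_P+X_{\ident-P}.
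\label{eq:split}
\end{equation}
Suppose that Q2 can address only the range of $P$. The visibilities then yield $X_P$, and by Eq.~\eqref{eq:signal} all data depend on $u$ only through $(\ident\otimes P)u$. The remainder $X_{\ident-P}$ is positive semidefinite. If $\ident-P$ has rank at least $d$, purification shows that every such remainder with the right trace occurs. The states compatible with the data are then exactly those with $T^2\rho\ge X_P$.

For $d=2$, $T=1$ and $P=\ket e\bra e$, we have $X_P=(\St_0\ident+\vec\St\cdot\vec\sigma)/2$, and this condition is Eq.~\eqref{eq:ball}. From now on, all $K$ modes are addressable.

\section{Optimal number of photon pairs}
\label{sec:result}

A protocol uses $N$ pairs, counted over both sources. For each pair it chooses $p$, $\ket\Psi$ and a measurement on the signal photon, possibly at random. It is \emph{adaptive} if these choices may depend on earlier outcomes. It knows $d$, $K$ and $T$, and its output must satisfy
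\begin{equation}
\Pr\big(\|\tilde\rho-\rho\|_1\le\eps\big)\ge2/3\qquad\text{for every }\ket\psi .
\end{equation}
Let $N_{\rm ad}$ and $N_{\rm na}$ be the least $N$ for adaptive and for nonadaptive protocols. Put $r=\min\{d,K\}$ and $\kappa=K/r$.

\emph{There is a universal $\eps_0>0$ such that, for all $d\ge2$, $K\ge1$, $0<T\le1$ and $0<\eps\le\eps_0$,}
\begin{align}
N_{\rm ad}&\asymp\frac{d^2r^2}{T^2}\,\min\left\{\frac{\kappa}{\eps^2},\ \frac{\kappa^{3/2}}{\eps}+\frac1{\eps^2}\right\},
\label{eq:main}\\
N_{\rm na}&\asymp\frac{d^2r^2}{T^2}\,\frac{\kappa}{\eps^2}.
\label{eq:mainna}
\end{align}
\emph{Both rates are attained from estimates of squared visibilities alone. The first needs only one adaptive change of the measurement plan.}

For $K\le d$, both expressions reduce to $d^2K^2/(T\eps)^2$. For $K\ge d$, Eq.~\eqref{eq:main} has three regimes:
\begin{equation}
T^2N_{\rm ad}\asymp
\begin{cases}
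d^3K/\eps^2, & \kappa^{-1/2}\le\eps,\\
d^{5/2}K^{3/2}/\eps, & \kappa^{-3/2}\le\eps\le\kappa^{-1/2},\\
d^4/\eps^2, & \eps\le\kappa^{-3/2}.
\end{cases}
\end{equation}
For comparison, tomography with individually detected qudits takes of order $d^3/\eps^2$ detections~\cite{kueng,chen}. At equal loss, leaving the idler undetected thus costs a factor $K$ at low precision and a factor $d$ at high precision. Without adaptivity, the factor remains $K$.

\section{Optimal protocols}
\label{sec:upper}

The adaptive protocol has three steps:
\begin{enumerate}
\item Pilot measurement --- A rough estimate of $u$ identifies at most $d$ environmental modes that carry most of the photon.
\item Dominant modes --- All amplitudes in these modes are measured accurately.
\item Remaining modes --- Their contribution to $\rho$ is estimated with random reference states.
\end{enumerate}
We first analyze the ingredients and then combine them. Throughout, $0<\delta\le1$ is a free parameter and $\eps\le1/4$.

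\subsection{Amplitudes from visibilities}

Fix a reference mode $a$. Average $n$ outcomes $\pm1$ at a phase $\phi_0$ and $n$ more at $\phi_0-\pi/2$, and use the averages as the real and imaginary parts of a number $z$. By Eq.~\eqref{eq:fringe}, $z$ has mean $e^{i\phi_0}\braket au$ and variance at most $2/n$. With an independent repetition $z'$, the quantity $\mathrm{Re}(z^*z')$ is an unbiased estimate of $\V^2(a)$. Its variance is at most
\begin{equation}
\big(\V^2(a)+2/n\big)^2-\V^4(a)=4\V^2(a)/n+4/n^2 .
\label{eq:visvar}
\end{equation}
The offset $\phi_0$ cancels. It may be unknown and may change from one setting to the next.

Relative phases follow from the polarization identity, as in phase retrieval~\cite{alexeev}. Fix a unit vector $f$, which we call the anchor, and put $\lambda=\braket uf$. With $\V^2(v)=|\braket vu|^2$ extended to unnormalized $v$,
\begin{equation}
\lambda\braket au=\frac14\sum_{l=0}^3i^{-l}\,\V^2(a+i^lf).
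\label{eq:polarization}
\end{equation}
Each of the four vectors has squared norm at most 4, so by Eq.~\eqref{eq:visvar} its term is estimated with variance at most $16\V^2/n+64/n^2$. The four values of $\V^2$ sum to $4(|\braket au|^2+|\lambda|^2)$. Denote the resulting estimate of Eq.~\eqref{eq:polarization}, which uses at most $16n$ pairs, by $\lambda\tilde u_a$. Then $\E\tilde u_a=\braket au$ and
\begin{equation}
\Var\tilde u_a\le\frac4n\left(1+\frac{|\braket au|^2}{|\lambda|^2}+\frac4{n|\lambda|^2}\right).
\end{equation}
The data give $\lambda\tilde u_a$ rather than $\tilde u_a$. This is harmless, because the common factor drops out when the final estimate is normalized.

For a uniformly random anchor, $\Pr(|\braket f\psi|^2<t)=1-(1-t)^{D-1}\le Dt$. Hence $|\lambda|^2\ge T^2/(20D)$ with probability at least $0.95$. We use two special cases of the variance bound:
\begin{align}
\Var\tilde u_a&\le\frac Cn\left(1+\frac{D|\braket au|^2}{T^2}\right)
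&&\text{if } |\lambda|^2\ge\frac{T^2}{20D}\text{ and } n\ge\frac D{T^2},
\label{eq:weak}\\
\Var\tilde u_a&\le\frac Cn
&&\text{if } |\lambda|^2\ge\frac{3T^2}4\text{ and } n\ge\frac1{T^2}.
\label{eq:strong}
\end{align}

\subsection{Complete readout}
\label{sec:readout}

Let $a$ run through an orthonormal basis of $\mathcal H$ and set $\tilde u=\sum_a\tilde u_a\ket a$. Summing Eq.~\eqref{eq:weak} gives $\E\|\tilde u-u\|^2\le CD/n$. By Markov's inequality, $n=\lceil CD/(\delta T^2)\rceil$ ensures with probability at least $0.95$ that
\begin{equation}
\|\tilde u-u\|^2\le\frac{\delta T^2}4,\qquad\text{at a cost of}\quad \frac{CD^2}{\delta T^2}\ \text{pairs}.
\label{eq:readout}
\end{equation}

\subsection{Random reference states}
\label{sec:random}

Let $P$ be a projector of rank $k$ with $\Tr X_P\le\delta T^2$, and assume $\delta\ge\eps$. Draw a unit vector $e$ uniformly from the range of $P$, and consider the qudit vector $x=\sqrt k\,\braket eu$. Let $Y$ be the reduced operator of $(\ident\otimes P)u$ on the environment. The first two moments of a random unit vector give
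\begin{equation}
\E\,xx^\dagger=X_P,\qquad
\E\|x\|^4=\frac k{k+1}\big[(\Tr Y)^2+\Tr Y^2\big]\le2\delta^2T^4 .
\end{equation}

Estimate each of the $d$ components of $x$ with $n=\lceil D/(\delta T^2)\rceil$. By Eq.~\eqref{eq:weak}, the result $\tilde x$ is unbiased for given $e$, and
\begin{equation}
\E\big[\|\tilde x-x\|^2\,\big|\,e\big]\le\frac Cn\left(kd+\frac{D\|x\|^2}{T^2}\right)\le C\delta\,(T^2+\|x\|^2).
\end{equation}
Repeat the measurement with the same $e$ to obtain $\tilde x'$. The matrix $\tilde x\tilde x'^\dagger$ has mean $X_P$, and
\begin{equation}
\E\|\tilde x\tilde x'^\dagger\|^2\le C\,\E(\|x\|^2+\delta T^2)^2\le C\delta^2T^4 .
\end{equation}

Let $\tilde X_P$ be the average of $m$ such matrices with independent $e$. Since $\|\cdot\|_1^2\le d\|\cdot\|^2$, we have $\E\|\tilde X_P-X_P\|_1^2\le Cd\delta^2T^4/m$. We take $m=\lceil Cd\delta^2/\eps^2\rceil$ and use at most $32mdn$ pairs. With probability at least $0.95$,
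\begin{equation}
\|\tilde X_P-X_P\|_1\le\eps T^2,\qquad\text{at a cost of}\quad \frac{Cd^3K\delta}{T^2\eps^2}\ \text{pairs}.
\label{eq:random}
\end{equation}

\subsection{State reconstruction}

It suffices to find, up to a positive factor, a matrix $\tilde X$ with $\|\tilde X-T^2\rho\|_1\le2\eps T^2$. Indeed, $\tilde X/\Tr\tilde X$ is then within $4\eps/(1-2\eps)\le8\eps$ of $\rho$, and the density matrix nearest to it is within $16\eps$. Replacing $\eps$ by $\eps/16$ changes only the constants.

The nonadaptive protocols use a random anchor. For $K\le d$, apply Eq.~\eqref{eq:readout} with $\delta=\eps^2$ and take $\tilde X=\tilde u\tilde u^\dagger$. Its error is at most $\|\tilde u-u\|(\|\tilde u\|+\|u\|)\le2\eps T^2$. For $K>d$, apply Eq.~\eqref{eq:random} with $P=\ident$ and $\delta=1$. This proves the upper bound in Eq.~\eqref{eq:mainna}. It also proves the one in Eq.~\eqref{eq:main}, unless $K>d$ and $\eps\sqrt\kappa<1$.

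In that remaining case, set $\delta=\eps\sqrt\kappa$, so that $\eps\le\delta<1$. The pilot measurement is the readout of Sec.~\ref{sec:readout} with a random anchor. Let $P$ project onto the environmental Schmidt vectors of $\tilde u$, and take the direction of $\tilde u$ as the new anchor. Then $P$ has rank at most $d$, and
\begin{equation}
\Tr X_{\ident-P}\le\|u-\tilde u\|^2\le\delta T^2,\qquad |\lambda|^2\ge T^2-\|u-\tilde u\|^2\ge3T^2/4 .
\end{equation}

Next, measure the at most $d^2$ amplitudes of $(\ident\otimes P)u$ with $n=\lceil Cd^2/(T\eps)^2\rceil$. By Eq.~\eqref{eq:strong}, this vector is obtained within $\eps T/3$ with probability at least $0.95$, and hence $X_P$ within $\eps T^2$. Finally, estimate $X_{\ident-P}$ as in Sec.~\ref{sec:random}. Both parts use the new anchor, so they carry the same factor $|\lambda|^2$ and can be added as in Eq.~\eqref{eq:split}.

The total failure probability is at most $4\times0.05$. The total cost is
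\begin{equation}
\frac C{T^2}\left(\frac{d^2K^2}\delta+\frac{d^4}{\eps^2}+\frac{d^3K\delta}{\eps^2}\right)
=\frac{Cd^4}{T^2}\left(\frac{2\kappa^{3/2}}\eps+\frac1{\eps^2}\right),
\end{equation}
which completes the upper bound in Eq.~\eqref{eq:main}.

\section{Lower bounds}
\label{sec:lower}

We use two families of states:
\begin{enumerate}
\item Few occupied modes --- A family supported on at most $d/2$ environmental modes gives the term $1/\eps^2$ in Eq.~\eqref{eq:main}. Choosing these modes at random gives Eq.~\eqref{eq:mainna}.
\item Many occupied modes --- A random state spread over the whole environment gives the terms of Eq.~\eqref{eq:main} that grow with $\kappa$.
\end{enumerate}
Both families are labeled by a complex $d_1\times d_2$ matrix $\Theta$, with $d_1\ge d_2$ and $\|\Theta\|_\infty\le1/2$. Let $J$ be the trace of the Fisher information matrix of the data with respect to the real and imaginary parts of the entries of $\Theta$, averaged over a prior.

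Appendix~\ref{app:fisher} proves the following. \emph{For $0<\alpha<1$ and $0<\xi\le\sqrt\alpha/720$ there is a prior under which, for any data whose likelihood is smooth in $\Theta$ and any estimator,}
\begin{equation}
\Pr\big(\|\tilde\Theta-\Theta\|_1\le\xi d_2\big)\ge\alpha
\quad\Longrightarrow\quad
J\ge\frac{\alpha^2d_1^2d_2}{510\,\xi^2}.
\label{eq:fano}
\end{equation}

\subsection{Few occupied modes}

Let $d_2=\min\{\lfloor d/2\rfloor,K\}$ and $d_1=d-d_2$, so that $d_1\ge d/2$ and $d_2\ge r/3$. For a $d_2\times K$ matrix $W$ with orthonormal rows, set
\begin{equation}
\psi_\Theta=\frac1{\sqrt{d_2+\|\Theta\|^2}}\begin{pmatrix}\ident\\ \Theta\end{pmatrix}W .
\end{equation}
The blocks of $\rho$ satisfy $\Tr\rho_{11}\ge4/5$ and $\Theta=d_2\rho_{21}/\Tr\rho_{11}$. Define $\tilde\Theta$ from $\tilde\rho$ by the same formula. If $\|\tilde\rho-\rho\|_1\le\eps\le1/20$, then
\begin{equation}
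\|\tilde\Theta-\Theta\|_1\le\frac{\eps d_2+\eps\|\Theta\|_1}{4/5-\eps}\le2\eps d_2 .
\end{equation}
Equation~\eqref{eq:fano} with $\alpha=2/3$ and $\xi=2\eps$ thus requires $J\gtrsim d_1^2d_2/\eps^2$.

Consider one measurement of the form \eqref{eq:affine}, and put $t_j=c_j\cdot\psi_\Theta$ and $c_j^W=c_jW^\dagger W$. The derivative of $\Theta\mapsto\psi_\Theta$ has norm at most $d_2^{-1/2}$. Its range lies in the modes selected by $W$ and is orthogonal to $\psi_\Theta$ in the real scalar product. Therefore
\begin{equation}
d_2\|\nabla t_j\|^2\le\|c_j^W\|^2-t_j^2\le\|c_j^W\|^2(1-T^2t_j^2)\le2\|c_j^W\|^2(1+Tt_j).
\end{equation}
The trace of the Fisher information of this measurement is
\begin{equation}
\sum_jq_j\frac{T^2\|\nabla t_j\|^2}{1+Tt_j}\le\frac{2T^2}{d_2}\sum_jq_j\|c_j^W\|^2 .
\label{eq:oneround}
\end{equation}
By the chain rule for Fisher information, every adaptive protocol has $J\le2NT^2/d_2$. Hence
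\begin{equation}
N_{\rm ad}\gtrsim\frac{d^2r^2}{T^2\eps^2}.
\label{eq:local}
\end{equation}

For a nonadaptive protocol, draw $W$ uniformly and include it in the data after the experiment. The settings are independent of $W$, so $\E\|c_j^W\|^2\le d_2/K$. Equation~\eqref{eq:oneround} now gives $J\le2NT^2/K$. It follows that $N_{\rm na}\gtrsim Kd^2r/(T\eps)^2$, which completes the proof of Eq.~\eqref{eq:mainna}.

\subsection{Many occupied modes}

The last argument fails for adaptive protocols, which can learn $W$. Appendix~\ref{app:adaptive} proves the following replacement.

\emph{There is a universal $\eta_0>0$ with this property. Let a unit vector $x\in\mathbb C^d\otimes\mathbb C^K$ be probed by $N$ adaptively chosen measurements of the form \eqref{eq:affine}, with $x$ in place of $u$, each satisfying $\sum_jq_j\|c_j\|^2\le\gamma$. Suppose that $xx^\dagger$ is estimated within $\eta$ in trace norm with probability at least $2/3$ for every $x$. Then}
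\begin{equation}
N\gamma\gtrsim\frac{Kd^3}{\eta^2}\qquad\text{whenever}\quad\sqrt{d/K}\le\eta\le\eta_0 .
\label{eq:key}
\end{equation}

To reach all accuracies, we hide $x$ in a weak component of the state. Let $\psi_0$ be a known unit vector in the first environmental mode, let $x$ be a unit vector in the other $K'=K-1$ modes, and take
\begin{equation}
\psi=\sqrt{1-\delta}\,\psi_0+\sqrt\delta\,x,\qquad \rho=(1-\delta)\psi_0\psi_0^\dagger+\delta\,xx^\dagger .
\end{equation}
An estimate of $\rho$ within $\eps$ gives $xx^\dagger$ within $\eta=\eps/\delta$.

Let $c_j^\perp$ be the part of $c_j$ in those $K'$ modes, and now put $t_j=T\sqrt{1-\delta}\,c_j\cdot\psi_0$. The outcome probabilities are $q_j'(1+c_j'\cdot x)$, where
\begin{equation}
q_j'=q_j(1+t_j),\qquad c_j'=\frac{T\sqrt\delta\,c_j^\perp}{1+t_j}.
\end{equation}
These again satisfy the conditions in Eq.~\eqref{eq:affine}. In particular, $\|c_j'\|\le1$ because the probabilities are nonnegative for every $x$. Since $\|c_j^\perp\|^2\le1-t_j^2$,
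\begin{equation}
\sum_jq_j'\|c_j'\|^2\le T^2\delta\sum_jq_j(1-t_j)=T^2\delta .
\end{equation}

Suppose that $K'\ge d/\eta_0^2$ and $\eps\le\eta_0$. Choose $\delta=\min\{1,\eps\sqrt{K'/d}\}$, so that $\eta=\max\{\eps,\sqrt{d/K'}\}$. Equation~\eqref{eq:key} applies with $K'$ modes and $\gamma=T^2\delta$, and yields
\begin{equation}
N_{\rm ad}\gtrsim\frac{K'd^3\delta}{T^2\eps^2}\gtrsim\frac{d^4}{T^2}\min\left\{\frac\kappa{\eps^2},\frac{\kappa^{3/2}}\eps\right\}.
\end{equation}
Adding Eq.~\eqref{eq:local} gives the lower bound in Eq.~\eqref{eq:main}. If instead $K'<d/\eta_0^2$, then $\kappa$ is bounded by a constant and Eq.~\eqref{eq:local} alone suffices.

\section{Conclusion}
\label{sec:conclusion}

With an adjustable reference mode, visibilities determine every mixed state of an undetected qudit, whatever its coupling to the other modes of the photon. Equations~\eqref{eq:main} and \eqref{eq:mainna} give the cost of this reconstruction. Entangled reference states, general measurements on each signal photon and a phase standard shared between settings can improve it by at most a constant factor. One round of adaptivity can improve it by a factor of order $K/d$.

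The results assume that the joint state of the qudit and its environment is pure and reproducible, and that the reference can address the environment. Entanglement with a system outside the photon leaves the ambiguity described in Sec.~\ref{sec:inaccessible}. The constants have not been optimized, and the proof gives a small value of $\eps_0$. The lower bounds concern single pairs, one passage through the state preparation and separate detection of each signal photon. Whether joint measurements on many signal photons or repeated passages lower the cost remains open.

\appendix

\section{Fisher information needed for trace-norm accuracy}
\label{app:fisher}

We prove Eq.~\eqref{eq:fano}. Put $M=2d_1d_2$, $L=45/\sqrt\alpha$ and $\sigma=L\xi/\sqrt{d_1}$. Let $G$ be a $d_1\times d_2$ matrix whose $M$ real coordinates are independent standard Gaussians. A real Gaussian matrix has mean operator norm at most $\sqrt{d_1}+\sqrt{d_2}$~\cite{vershynin}, so $\E\|G\|_\infty\le4\sqrt{d_1}$ and $\E\|\sigma G\|_\infty\le1/4$. The prior $\pi$ is the law of $\sigma G$ conditioned on $\|\sigma G\|_\infty\le1/2$, an event of probability at least $1/2$. Its density is at most twice the maximum of the Gaussian density.

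We first bound the largest prior mass $p_0$ of a trace-norm ball of radius $\xi d_2$. Urysohn's inequality~\cite{pisier} states that a convex body $\mathcal K\subset\mathbb R^M$ has at most the volume of the Euclidean ball of radius $\E\sup_{x\in\mathcal K}G\cdot x/\E\|G\|$. For our ball, the supremum is $\xi d_2\|G\|_\infty$. Moreover, $\E\|G\|\ge\sqrt{M/2}$, and the Euclidean unit ball has volume at most $(2\pi e/M)^{M/2}$. Thus
\begin{equation}
p_0\le2\left(\frac{4\sqrt{2e}\,\xi d_2\sqrt{d_1}}{\sigma M}\right)^M=2\left(\frac{2\sqrt{2e}}L\right)^M\le\left(\frac{10}L\right)^M\le\alpha\,e^{-M-1},
\end{equation}
where we used $M\ge2$.

Let $y$ denote the data. Success has some probability $p_1\ge\alpha$ under the joint law of $(\Theta,y)$, and probability at most $p_0$ under the product of the marginals. The data-processing inequality and $(1-p_1)\ln(1-p_1)\ge-p_1$ bound the mutual information from below:
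\begin{equation}
I(\Theta;y)\ge p_1\ln\frac{p_1}{e\,p_0}\ge\alpha M .
\end{equation}

For the upper bound we follow Ref.~\cite{aras}. A Gaussian of variance $\sigma^2$ restricted to a convex set obeys the logarithmic Sobolev inequality~\cite{bobkov}
\begin{equation}
\E_\pi\left[h\ln\frac h{\E_\pi h}\right]\le\frac{\sigma^2}2\,\E_\pi\frac{\|\nabla h\|^2}h
\end{equation}
for smooth $h\ge0$. Taking for $h$ the likelihood of $y$ and integrating over $y$ gives $I(\Theta;y)\le\sigma^2J/2$. Hence $J\ge2\alpha M/\sigma^2=4\alpha^2d_1^2d_2/(45\xi)^2$, which implies Eq.~\eqref{eq:fano}.

\section{Adaptive measurements on many occupied modes}
\label{app:adaptive}

We prove Eq.~\eqref{eq:key}. The idea is to replace the photon counts by Gaussian observations and the unit vector by a Gaussian vector. The posterior is then explicit for every adaptive strategy. Afterwards we show that both replacements are harmless.

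Let $\zeta\le10^{-4}$ be a universal constant, fixed at the end, and put
\begin{equation}
B=\zeta Kd^3/\eta^2\le\zeta D^2 .
\end{equation}
We choose $\eta_0$ after $\zeta$. Since $K\ge d/\eta_0^2$, a small $\eta_0$ ensures that $B\ge2$ and that $D$ exceeds any given constant. We assume $N\gamma\le B/(80C_0)$, with the universal constant $C_0$ defined next, and derive a contradiction.

\subsection{Simulation by Gaussian observations}

A \emph{query} with a vector $c$ returns $c\cdot x$ plus independent standard Gaussian noise and costs $\|c\|^2$. Its sign is a coin with heads probability $\Phi(c\cdot x)$, where $\Phi$ is the normal distribution function.

We use a result of Nacu and Peres (Theorem 2 and Proposition 21 of Ref.~\cite{nacu}). Let $h$ be real analytic on a closed interval in $(0,1)$, with values in $(0,1)$. Then tosses of a coin with unknown heads probability $t$ in that interval can be converted into one toss with probability exactly $h(t)$. The number of tosses has exponential tails, uniformly in $t$. We apply this to $h=(1+\Phi^{-1})/2$ on $[\Phi(-1/2),\Phi(1/2)]$. If $|c\cdot x|\le1/2$, we obtain a coin with probability $(1+c\cdot x)/2$ from at least one and, on average, at most $C_0$ queries. Call $c$ \emph{bad} if $|c\cdot x|>1/2$.

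To simulate one measurement, propose $j$ with probability $q_j$, accept it with probability $(1+c_j\cdot x)/2$, and repeat until acceptance. Each attempt succeeds with probability $1/2$, and the accepted outcome has the law $q_j(1+c_j\cdot x)$. We simulate the whole protocol in this way. We stop with an arbitrary output as soon as the cost exceeds $B/2$ or the number of queries exceeds $40C_0N$. The simulation is then defined for vectors $x$ of any length and costs at most $B$.

Compare it with an ideal run that never stops early and receives exact coins for bad vectors at no cost. For unit $x$, the ideal run succeeds with probability at least $2/3$. Its mean cost is at most $2C_0N\gamma\le B/40$, and its mean number of queries is at most $2C_0N$. It therefore exceeds each of the two limits with probability at most $1/20$. The two runs agree until a limit is exceeded or a bad vector is queried. Consequently, for every unit $x$, the simulation satisfies
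\begin{equation}
\Pr\big(\|\tilde\rho-xx^\dagger\|_1\le\eta\ \text{ or some query is bad}\big)\ge1/2 .
\label{eq:sim}
\end{equation}

\subsection{Choice of the random state}

Let $d_2=\lfloor d/2\rfloor$ and $d_1=d-d_2$. Draw $\Theta$ from the prior of Eq.~\eqref{eq:fano} with $\alpha=1/120$ and $\xi=15\eta$, which is allowed for small $\eta_0$. Set
\begin{equation}
\rho_\Theta=\frac{\ident+H}d,\qquad H=\begin{pmatrix}0&\Theta^\dagger\\ \Theta&0\end{pmatrix}.
\end{equation}
Let $g$ be a $d\times K$ matrix with independent, centered, circular complex Gaussian columns of covariance $\rho_\Theta/K$. As a vector in $\mathbb R^{2D}$, it has a covariance $\Sigma$ with eigenvalues in $[1/(4D),3/(4D)]$.

The Gaussian moments are $\E\|gg^\dagger-\rho_\Theta\|^2=1/K$ and $\Var\|g\|^2\le3/(2D)$. Since $d/K\le\eta^2$, the event
\begin{equation}
\mathcal G=\Big\{\|gg^\dagger-\rho_\Theta\|_1\le2\eta,\ \ \big|\|g\|^2-1\big|\le3/\sqrt D\Big\}
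\end{equation}
has probability at least $1-1/4-1/6>1/2$.

For an event $E$, let $\nu_R(E)$ be the density at $R$ of $\|g\|^2$ on $E$, defined by integration over the sphere $\|g\|^2=R$. Thus $\int\nu_R(E)\,dR=\Pr(E)$. There is an $R$ with $\nu_R(\mathcal G)\ge\sqrt D/12$, and we fix it. Taking the trace in the definition of $\mathcal G$ shows that $|R-1|\le2\eta\le1/2$.

We run the simulation on $x=g/\sqrt R$ and consider two probability laws. One is the Gaussian law $\Pr$ just described. The other is the conditioned law $\Pr^*(E)=\nu_R(E\cap\mathcal G)/\nu_R(\mathcal G)$. Under $\Pr^*$, $x$ is a unit vector and $\|xx^\dagger-\rho_\Theta\|_1\le4\eta$. Take $\tilde\Theta=d\,\tilde\rho_{21}$. Since $d\le3d_2$, Eq.~\eqref{eq:sim} gives
\begin{equation}
{\Pr}^*\big(\|\tilde\Theta-\Theta\|_1\le15\eta d_2\big)+{\Pr}^*(\text{some query is bad})\ge1/2 .
\label{eq:twoterms}
\end{equation}

\subsection{Fisher information under the Gaussian law}

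Let $y$ be the full record of the simulation, including its random choices and its query vectors $c_t$. Each query is determined by the earlier record. The log-likelihood of $g$ is therefore quadratic, with Hessian $-A$, where $A=\sum_tc_tc_t^{\mathsf T}/R$ and $\Tr A\le2B$. Given $\Theta$ and $y$, the vector $g$ is Gaussian with some mean $\mu$ and covariance $\Sigma'=(\Sigma^{-1}+A)^{-1}$. The matrix $Q=\ident-\Sigma^{-1/2}\Sigma'\Sigma^{-1/2}$ obeys
\begin{equation}
0\le Q\le\Sigma^{1/2}A\Sigma^{1/2},\qquad\Tr Q\le2B/D .
\label{eq:Q}
\end{equation}

Fix $\Theta$, and let a dot denote the derivative along one of its real coordinates. The score of $g$ is
\begin{equation}
S=\tfrac12\big(z^{\mathsf T}Zz-\Tr Z\big),\qquad z=\Sigma^{-1/2}g,\quad Z=\Sigma^{-1/2}\dot\Sigma\,\Sigma^{-1/2},
\end{equation}
and the score of $y$ is $\E[S|y]$. For a Gaussian $z$ with mean $v$ and covariance $\Gamma$, the variance of $S$ is $\frac12\Tr(Z\Gamma Z\Gamma)+v^{\mathsf T}Z\Gamma Zv$. We use this with $(v,\Gamma)=(0,\ident)$ before conditioning on $y$, and with $\Gamma=\ident-Q$ afterwards. By the law of total variance, the Fisher information for this coordinate is
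\begin{equation}
\Var S-\E\Var(S|y)\le\tfrac12\Tr Z^2-\tfrac12\E\Tr\big[Z(\ident-Q)Z(\ident-Q)\big]\le\E\Tr(Z^2Q).
\end{equation}

The matrix $Z$ is the real form of $(\ident+H)^{-1/2}\dot H(\ident+H)^{-1/2}\otimes\ident$. Summed over all coordinates of $\Theta$, the matrices $\dot H^2$ give a diagonal matrix with entries $2d_1$ and $2d_2$. Together with $(\ident+H)^{-1}\le2\cdot\ident$, this shows that $\sum Z^2\le8d_1\ident$. By Eq.~\eqref{eq:Q},
\begin{equation}
J\le16\,d_1B/D .
\label{eq:J}
\end{equation}

\subsection{Comparison of the two laws}

At most $2B/D\le D-1$ eigenvalues of $A$ exceed $D$. Since $\Sigma^{-1}\le4D\ident$, at least $D+1$ of the $2D$ eigenvalues of $\Sigma'$ are $1/(5D)$ or larger. If we also condition on one linear functional $c\cdot g$, the covariance decreases by a matrix of rank at most one, and at least $D$ such eigenvalues remain.

In the eigenbasis of the covariance, $\|g\|^2$ is a sum of squares of independent Gaussians. The square of a Gaussian with variance $v$ and any mean has a characteristic function of modulus at most $(1+4t^2v^2)^{-1/4}$. By Fourier inversion, the conditional density of $\|g\|^2$ is continuous and everywhere at most
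\begin{equation}
\frac1{2\pi}\int\left(1+\frac{4t^2}{25D^2}\right)^{-D/4}dt\le\frac1{2\pi}\int\frac{dt}{1+t^2/(25D)}=\frac52\sqrt D .
\end{equation}
Let $E$ be an event determined by $\Theta$, $y$ and one functional $c\cdot g$, where $c$ may depend on $y$. Then $\nu_R(E)\le\frac52\sqrt D\,\Pr(E)$, and so
\begin{equation}
{\Pr}^*(E)\le30\Pr(E).
\label{eq:transfer}
\end{equation}

We can now show that bad queries are rare. Under $\Pr^*$, a bad query has $\|c_t\|>1/2$ and $|c_t\cdot g|>1/3$. At most $4B$ queries satisfy the first condition. The second requires $\|\mu\|>1/6$ or $|c_t\cdot(g-\mu)|>1/6$. Under $\Pr$, we have
\begin{equation}
\E\|\mu\|^2=\E\Tr(\Sigma-\Sigma')=\E\Tr(\Sigma Q)\le2B/D^2\le2\zeta ,
\end{equation}
and, given $\Theta$ and $y$, each $c_t\cdot(g-\mu)$ is a centered Gaussian of variance at most $1/D$. Applying Eq.~\eqref{eq:transfer} to each of these events separately gives, for large $D$,
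\begin{equation}
{\Pr}^*(\text{some query is bad})\le30\big(72\zeta+8\zeta D^2e^{-D/72}\big)\le1/4 .
\end{equation}

The first term in Eq.~\eqref{eq:twoterms} is thus at least $1/4$. By Eq.~\eqref{eq:transfer}, the same event has probability at least $1/120$ under the Gaussian law. Equations~\eqref{eq:fano} and \eqref{eq:J} now imply
\begin{equation}
B\gtrsim Dd_1d_2/\eta^2\gtrsim Kd^3/\eta^2 ,
\end{equation}
with a constant that does not depend on $\zeta$. For $\zeta$ below this constant, we contradict the definition of $B$. Hence $N\gamma>B/(80C_0)$, which is Eq.~\eqref{eq:key}.

\end{document}
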